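# Three returns suffice: a short proof of Potrie's weak transitivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potrie proved that if a torus homeomorphism homotopic to the identity has a single, totally irrational rotation vector, then its nonwandering set is weakly transitive. We give a short direct proof. A disc around a nonwandering point returns to itself with three non-collinear mean velocities. Repeating these three returns up to a common time produces two homologically independent loops in finitely many iterates of the disc. The theorem follows because independent loops on the torus intersect.

## 1. Statement and background

Let $\pi:\mathbb R^2\to\mathbb T^2=\mathbb R^2/\mathbb Z^2$ be the projection. Let $f$ be a homeomorphism of $\mathbb T^2$ homotopic to the identity, and let $F$ be a lift, so that $F(z+p)=F(z)+p$ for $p\in\mathbb Z^2$. The nonwandering set $\Omega(f)$ consists of the points all of whose neighbourhoods $W$ satisfy $f^n(W)\cap W\neq\emptyset$ for some $n\ge1$.

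The rotation set [MZ] is the set of limits of sequences $(F^{n_k}(z_k)-z_k)/n_k$ with $n_k\to\infty$. These quotients are bounded, so the rotation set is a single vector $\rho$ exactly when

$$
\frac{F^n(z)-z}{n}\longrightarrow\rho\qquad\text{uniformly in } z\in\mathbb R^2. \tag{1}
$$

The map $f$ is *non-resonant* if (1) holds and $\rho=(\alpha,\beta)$ is *totally irrational*, meaning that $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. Equivalently, $\rho$ lies on no line through two points of $\mathbb Q^2$.

**Theorem** (Potrie [P, Theorem A]). *Let $f$ be non-resonant, and let $U,V\subset\mathbb T^2$ be open sets that meet $\Omega(f)$. Then $f^n(U)\cap V\neq\emptyset$ for some $n\ge1$.*

### Previous proofs

Jäger [J1, Corollary E] proved the case $\Omega(f)=\mathbb T^2$.

Potrie's proof of the general case passes to a power of $f$ and to a forward invariant component of the forward orbit of $U$. It then rules out, in turn, that this component is inessential and that it is annular. The annular case is the main work. One extracts a simple essential curve, applies the Jordan and Schoenflies theorems to its lift, and orders the translates of that lift. One then traps the orbits in a band and constructs a compact fundamental domain for the band. The same is done for $V$ and $f^{-1}$, and the two resulting components meet because independent loops intersect.

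Later work reaches other classes of maps through the same division into inessential, annular and fully essential sets, developed by Koropecki and Tal [KT1]. Kocsard [K, Proposition 2.11] shows that every nonwandering point is fully essential when $f$ has no periodic point and no annular power. Corrêa and Kocsard [CK] use this to prove weak transitivity for certain maps homotopic to Dehn twists.

### What is new

The contribution is the proof in Section 2, which constructs the required loops directly, with explicit homology classes. It has no division into cases and uses no invariant components, simple curves, separation theorems or bounds on invariant domains. Its only topological input is that independent loops intersect, which Potrie's proof also needs. To my knowledge this proof has not appeared before.

The final intersection argument is Potrie's, as is the use of long returns near a nonwandering point. Chains of returning discs are a classical tool (see Franks [F]). Jäger [J2, Section 4] used two independent returns near a Lyapunov stable point with totally irrational rotation vector. The step that shortens the proof here is to run *three* returns up to a *common time*, at which point the three chains end in integer translates of a single set.

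## 2. The proof

A loop $a:\mathbb R/\mathbb Z\to\mathbb T^2$ has a lift $A:\mathbb R\to\mathbb R^2$ with $A(s+1)=A(s)+u$. The vector $u\in\mathbb Z^2$ is the *class* of $a$. Since $F$ commutes with integer translations, $f^m\circ a$ has the same class as $a$ for every $m\in\mathbb Z$. We use the following standard fact, and recall its proof for completeness.

**Fact.** *Two loops with linearly independent classes $u,v$ intersect.*

Indeed, their lifts satisfy $A(s)-B(t)=L(s,t)+E(s,t)$, where $L(s,t)=su-tv$ is a linear isomorphism and $E$ is continuous and bounded. The map $-L^{-1}\circ E$ sends a large closed disc into itself, so it has a fixed point by Brouwer's theorem. At that point $A(s)=B(t)$.

**Lemma.** *Let $f$ be non-resonant and let $U$ be an open set that meets $\Omega(f)$. Then, for some $N\geq 1$, the set $U\cup f(U)\cup\dots\cup f^N(U)$ contains two loops with linearly independent classes.*

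*Proof.* Choose $x\in U\cap\Omega(f)$ and a round open disc $D\subset\mathbb R^2$ with $x\in\pi(D)\subset U$. Call a pair $(n,p)$, with $n\ge1$ and $p\in\mathbb Z^2$, a *return* if $F^n(D)-p$ meets $D$. Its *velocity* is $p/n\in\mathbb Q^2$.

*Step 1: three returns have non-collinear velocities.* There are returns with arbitrarily large $n$. Indeed, $x$ is not periodic because $\rho\notin\mathbb Q^2$. So for any $k$, a small enough neighbourhood of $x$ in $\pi(D)$ misses its first $k$ iterates, and it must meet a later one.

For each return $(n,p)$, some $z\in D$ satisfies $|F^n(z)-z-p|\le\operatorname{diam}D$. By (1), $\rho$ is therefore a limit of velocities. If all velocities were collinear, they would lie on a line through two rational points, and so would $\rho$. Hence there are returns $(n_i,p_i)$, $i=0,1,2$, whose velocities $r_i=p_i/n_i$ are not collinear.

*Step 2: repeat them up to a common time.* Put $N=n_0n_1n_2$ and $G_i=F^{n_i}-p_i$, so that $G_i^{\,j}=F^{jn_i}-jp_i$. Since $G_i(D)$ meets $D$, each set in the chain

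$$
D,\quad G_i(D),\quad G_i^{\,2}(D),\quad\dots,\quad G_i^{\,N/n_i}(D)=F^N(D)-Nr_i
$$

meets the next. All three chains start at $D$, so their union $C$ is path-connected. Also $\pi(C)\subset U\cup f(U)\cup\dots\cup f^N(U)$.

Fix $y\in F^N(D)$. The three points $y-Nr_i$ lie in $C$, and $Nr_i\in\mathbb Z^2$. Paths in $C$ from $y-Nr_0$ to $y-Nr_1$ and to $y-Nr_2$ therefore project to loops, of classes

$$
N(r_0-r_1)\qquad\text{and}\qquad N(r_0-r_2).
$$

These are linearly independent because $r_0,r_1,r_2$ are not collinear. ∎

*Proof of the Theorem.* The Lemma, applied to $V$, gives a loop $b$ of nonzero class in some set $\bigcup_{j=0}^M f^j(V)$. Applied to $U$, it gives a loop $a$ in some set $\bigcup_{i=0}^N f^i(U)$ whose class is independent of that of $b$. By the Fact, $f^{M+1}\circ a$ meets $b$. Thus $f^{M+1+i}(U)$ meets $f^j(V)$ for some $i\ge0$ and $j\le M$. Take $n=M+1+i-j\ge1$. ∎

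## 3. Complements

Nothing in this section is used above.

### 3.1. The hypothesis

Potrie also expresses (1) as pointwise convergence at every $z$. The two forms are known to be equivalent, for the following reason. Put $\Delta_n(z)=F^n(z)-z-n\rho$. This is a continuous function on $\mathbb T^2$, and $\Delta_{n+m}=\Delta_n+\Delta_m\circ f^n$. Assume pointwise convergence and fix $\varepsilon>0$. The open sets $\{|\Delta_k|<\varepsilon k\}$, $k\geq1$, cover $\mathbb T^2$, so those with $k\le K$ already cover it for some $K$. Any orbit segment can then be cut into blocks of lengths $k\le K$ on which $|\Delta_k|<\varepsilon k$, and a remainder shorter than $K$. This gives $|\Delta_n|\le\varepsilon n+K\max|\Delta_1|$, and (1) follows.

A parenthesis in the arXiv version of [P] describes independence of $1,\alpha,\beta$ as irrationality of $\alpha$, $\beta$ and $\alpha/\beta$. That condition is weaker and does not suffice. The translation by $(\sqrt2,\sqrt2+\frac12)$ satisfies it and has no wandering points, yet it preserves the function $2(y-x)\bmod 1$. The intended hypothesis is total irrationality, as stated in the abstract of [P] and used here.

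### 3.2. Bounded gaps

In the proof of the Theorem, $M+1$ can be replaced by any $m\in\mathbb Z$, which gives $n\in[m-M,m+N]$. Moreover, non-resonance was used only in Step 1. So the proof establishes the following finite criterion.

> *Let $f$ be any homeomorphism of $\mathbb T^2$ homotopic to the identity. Suppose that two discs $D,D'\subset\mathbb R^2$ each have three returns with non-collinear velocities, at times $n_0,n_1,n_2$ and $m_0,m_1,m_2$ respectively. Then among any $n_0n_1n_2+m_0m_1m_2+1$ consecutive integers there is an $n$ with $f^n(\pi D)\cap\pi D'\neq\emptyset$.*

In particular, the set of times $n$ in the Theorem has bounded gaps. The idea of obtaining bounded gaps from essential loops appears in [KT2].

### 3.3. Potrie's corollaries

These follow as in [P]. If $\Omega(f)=\mathbb T^2$, the Theorem says that $f$ is transitive.

For chain transitivity, let $x,y\in\mathbb T^2$ and $\varepsilon>0$. Let $U$ and $V$ be the open balls of radius $\varepsilon/2$ about a point of the $\omega$-limit set of $x$ and a point of the $\alpha$-limit set of $y$. Both centres are nonwandering. Choose $k,l,n\ge1$ and $z\in U$ with $f^k(x)\in U$, $f^{-l}(y)\in V$ and $f^n(z)\in V$. Then

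$$
x,\dots,f^{k-1}(x),\quad z,\dots,f^{n-1}(z),\quad f^{-l}(y),\dots,y
$$

is an $\varepsilon$-pseudo-orbit from $x$ to $y$ with at most two jumps.

### 3.4. Invariant continua

Potrie uses the band construction a second time, to prove the statement below. It is his Addendum 2.2, from which he directly deduces his Proposition B. The construction can be avoided here too, by an argument in the style of Schwartzman's asymptotic cycles [S].

**Proposition.** *Let $f$ be non-resonant, and let $\Lambda$ be a nonempty compact connected set with $f(\Lambda)\subset\Lambda$. Then every connected open set $U\supset\Lambda$ contains two loops with linearly independent classes.*

*Proof.* Otherwise some $w\in\mathbb Z^2\setminus\{0\}$ is orthogonal to the class of every loop in $U$. By the lifting criterion for $\mathbb R\to\mathbb R/\mathbb Z$, there is a continuous $\varphi:U\to\mathbb R$ with $\varphi(\pi z)\equiv\langle w,z\rangle\pmod 1$. On $\Lambda$, the function

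$$
\pi z\longmapsto\langle w,F(z)-z\rangle-\varphi(f(\pi z))+\varphi(\pi z)
$$

is well defined, continuous and integer-valued. It is therefore a constant $k\in\mathbb Z$. Since $\varphi$ is bounded on $\Lambda$, summing along an orbit in $\Lambda$ gives $\langle w,F^n(z)-z\rangle=nk+O(1)$. Hence $\langle w,\rho\rangle=k$, contradicting total irrationality. ∎
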